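\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Conf}{\operatorname{Conf}}

\begin{document}
\title{Hollow Packings Jammed in Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A packing of congruent balls in a container is collectively jammed if no set of balls can move, not even simultaneously. We show that in every dimension $d\ge3$ there are collectively jammed packings of arbitrarily small density in rectangular boxes. The box can be chosen arbitrarily close to any prescribed box, and $O(r^{1-d}\log^3(1/r))$ balls of radius $r$ suffice.

As a consequence, in a generic box the configuration space of hard spheres is disconnected at arbitrarily small densities.
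\end{abstract}

\section{Introduction}

How few congruent balls can be stuck in a box? In this work we construct packings that line the walls of a box with a thin crust, leave the rest empty, and still admit no motion.

Section~\ref{sec:prelim} contains the definitions of jamming and of configuration spaces.

\paragraph{Sparse Jamming.}
A packing is \emph{locally jammed} if each ball is held in place when all others are fixed. In 1964, B\"or\"oczky~\cite{Bor} found locally jammed packings of congruent disks with density zero. Kahle~\cite{Kah} adapted them to the square and asked how much freedom remains when several disks move at once. B\"or\"oczky's packings do admit such collective motions~\cite{HNLMK}.

Torquato and Stillinger~\cite{TS} posed the problem of finding the lowest density of a \emph{collectively jammed} packing of congruent balls, and expected it to be well above zero. Their candidates in $\R^3$, the tunneled crystals, have density $\sqrt2\pi/9\approx0.494$. In the plane, Connelly, Shen and Smith~\cite{CSS} gave a periodic example of density about $0.59$. Dennis and Corwin~\cite{DC} described periodic packings with density tending to zero and tested their stability by linear programming. Their construction depends on adjusting the radii of individual balls.

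The difficulty lies at the boundary of a large cavity. A straight row of exposed balls can buckle into the cavity, so the row has to be curved. A round container supplies curvature, and so do unequal radii. With flat walls and congruent balls, it has to come from the packing itself.

\paragraph{Link to Connectivity.}
Let $\Conf(n,r,B)$ be the space of packings of $n$ balls of radius $r$ in a region $B\subset\R^d$. In a box, this space is connected for $r\le c/n$~\cite{BBK,DLM}. Statistical physics is concerned with the much larger radii $r\approx n^{-1/d}$. Baryshnikov, Bubenik and Kahle~\cite{BBK} asked for the threshold radius for connectivity, and whether for some region connectivity extends to all $r\le cn^{-1/d}$. A collectively jammed packing is an isolated point of the configuration space, so sparse ones are obstructions.

\paragraph{Results.}
We show that for boxes with hard walls, the lowest density is zero. A \emph{box} is a set $[0,L_1]\times\dots\times[0,L_d]$, and we identify it with its vector of side lengths.

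\begin{theorem}[Sparse Jamming]\label{thm:jam}
Let $d\ge3$ and let $B\subset\R^d$ be a box. There are boxes $B_k\to B$ and radii $r_k\to0$ such that $B_k$ has a non-empty collectively jammed packing of
\[O\big(r_k^{1-d}\log^3(1/r_k)\big)\]
balls of radius $r_k$. In particular, the densities tend to zero.
\end{theorem}

The proof occupies Sections~\ref{sec:profiles} and~\ref{sec:frames}. It follows that in a generic box, connectivity does not extend to positive density.

\begin{theorem}[Disconnected at Vanishing Density]\label{thm:conn}
Let $d\ge3$. For all boxes $B\subset\R^d$ outside a meager set, there are infinitely many $n$ such that $\Conf(n,r,B)$ is disconnected for some
\[r\le\big(\log^4n/n\big)^{1/(d-1)}.\]
This also holds for unlabeled balls.
\end{theorem}

We deduce Theorem~\ref{thm:conn} in Appendix~\ref{app}. Both theorems use the freedom to perturb the side lengths. They apply to boxes arbitrarily close to a cube, but we do not obtain the exact cube.

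\paragraph{Proof Ideas.}
We take the face-centered cubic packing, stretch it slightly in two directions, and compress it in the third. Eight of the twelve contacts of each ball survive, and the other four open into equal tiny gaps. If we remove some balls and press down on the top layer, then the load has to cross some of these gaps, and the top layer sinks. We show that vacancies can copy, shift and average the resulting heights. This is enough to compute a strictly convex function within polylogarithmically many layers.

We then line four walls of a box with such slabs. As in B\"or\"oczky's construction, convexity keeps the exposed balls out of the cavity. The box is slightly too short for an exposed layer to be flat. The layer cannot bend further because of the slab behind it, and it cannot straighten because of the walls at its ends.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Jamming.}
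A point of $\Conf(n,r,B)$ is a tuple of centers $P_1,\dots,P_n\in B$ at distance at least $2r$ from each other and at least $r$ from the walls. It is \emph{collectively jammed}, or just \emph{jammed}, if it is an isolated point.

A \emph{flex} is a tuple of velocities $V_i$ such that $(P_i-P_j)\cdot(V_i-V_j)\ge0$ for all touching pairs, and no ball moves towards a wall that it touches. We use the following standard fact, see~\cite{Con}.

\begin{observation}\label{obs:flex}
For a flex $V$ and small $\varepsilon>0$, the tuple $P+\varepsilon V$ is a packing in which every contact with $V_i\ne V_j$ has opened. A packing is jammed if and only if its only flex is zero.
\end{observation}

The first statement follows by expanding the squared distances. For the second, note in addition that if other packings converge to $P$, then their normalized differences from $P$ accumulate at a non-zero flex.

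\paragraph{The Strained Lattice.}
A \emph{site} is a point $p=(x,y,z)\in\Z^3$ with $x+y+z$ even. Two sites at distance $\sqrt2$ are \emph{neighbors} and form an \emph{edge}. An edge is \emph{loose} if its ends have the same $z$. A \emph{displacement} assigns a vector $\varphi=(u,v,w)$ to each site of a given set. For small $t>0$, let $\alpha=\sqrt{1+t}$ and $\gamma=\sqrt{1-t}$, and represent the site $p$ by a ball of diameter $\sqrt2$ with center
\begin{equation}\label{eq:center}
(\alpha x+tu/\alpha,\ \alpha y+tv/\alpha,\ \gamma z+tw/\gamma).
\end{equation}
Write $\Delta$ for the difference along an edge and $|\varphi|_t^2=(u^2+v^2)/\alpha^2+w^2/\gamma^2$. Let $\sigma=1$ for loose edges and $\sigma=0$ otherwise. The two balls of an edge do not overlap if and only if
\begin{equation}\label{eq:exact}
\sigma+\Delta p\cdot\Delta\varphi+\tfrac t2|\Delta\varphi|_t^2\ge0 .
\end{equation}

\paragraph{The Linear Model.}
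For $t=0$ this becomes
\begin{equation}\label{eq:lin}
\sigma+\Delta p\cdot\Delta\varphi\ge0 .
\end{equation}
Explicitly, with matching signs:
\begin{itemize}
\item $u\pm w$ does not decrease from $(x,y,z)$ to $(x+1,y,z\pm1)$;
\item $v\pm w$ does not decrease from $(x,y,z)$ to $(x,y+1,z\pm1)$;
\item $v\pm u$ decreases by at most $1$ from $(x,y,z)$ to $(x\pm1,y+1,z)$.
\end{itemize}
We think of $y$ as height. The sites with a given $x$, $y$ or $z$ form a \emph{column}, a \emph{layer} or a \emph{slice}, respectively.

\section{Realization of Convex Profiles}\label{sec:profiles}

In this section we work in the linear model. We build a slab whose top layer can sink to a strictly convex function and no further. We need some definitions first.

Fix an even integer $M$ and let $s(x)=\max(-x,\,x-M,\,-5)$. A \emph{profile} is a $1$-Lipschitz function $f$ on $\{0,\dots,M\}$ with $s\le f\le0$. A \emph{peg} is a pair $(j,c)$ with $j\in\{1,\dots,M-1\}$ and $s(j)\le c\le0$. A \emph{peg set} is a set $\Pi$ of pegs in which any two satisfy $|c-c'|\le|j-j'|$. The lowest profile through its pegs is
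\[f_\Pi(x)=\max\Big(s(x),\ \max_{(j,c)\in\Pi}\big(c-|x-j|\big)\Big).\]

An integer is \emph{open} if it is $1$ or $3$ modulo $5$, and \emph{closed} otherwise. We use the same words for the corresponding layers. A site is \emph{removable} if $y\equiv1\pmod5$ and $z$ is odd, or if $y\equiv3\pmod5$ and $z$ is even. A \emph{block} of height $H$, a positive multiple of $10$, consists of the sites in $[1,M-1]\times[0,H]\times\Z$, with some removable sites omitted. It is \emph{full} if none are omitted.

A displacement of a block, or of a part of it, is \emph{pinned} if it satisfies~\eqref{eq:lin} and has $u=w=0$ in all closed layers. A pinned displacement of a block is \emph{tame} if at every site
\begin{itemize}
\item[(T1)] $w=0$, \ $|u|\le1$, \ $s(x)\le v\le0$, \ $v+u\ge-x$, \ and $v-u\ge x-M$;
\item[(T2)] if $u\neq0$, then the sites $(x+\operatorname{sgn}u,\,y,\,z\pm1)$ are not in the block.
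\end{itemize}
Given $w=0$, condition (T2) implies~\eqref{eq:lin} for edges within a layer. Raising $v$ in the top layer, to at most $0$, preserves tameness.

A block of height $H$ \emph{transforms} a peg set $\Pi$ into a peg set $\Pi'$ if the following hold.
\begin{itemize}
\item[(U)] It has a tame displacement with $v=f_\Pi$ in layer $0$ and $v=f_{\Pi'}$ in layer $H$.
\item[(L)] Let $(j',c')\in\Pi'$ and let $(j',H,z')$ be a site. Consider any pinned displacement of the part $|z-z'|\le H$ of the block in which $v\ge c$ at all sites $(j,0,z)$ with $(j,c)\in\Pi$. Then $v(j',H,z')\ge c'$.
\end{itemize}
Stacking blocks composes transformations. Let $\Pi_0=\{(j,0):1\le j\le M-1\}$.

\begin{lemma}\label{lem:convex}
Let $m$ be a positive integer with $10m\le M\le2^{m/2}$. There are a strictly convex profile $h\ge-4$ and a block of height $H=O(m^3)$ that transforms $\Pi_0$ into $\{(j,h(j)):1\le j\le M-1\}$. Moreover, for some positive integer $W\le H$, the displacement in \textup{(U)} has $u=0$ in all slices within distance $2$ of $W\Z$.
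\end{lemma}

The proof has four steps. We first show how to discard pegs, and then how to run blocks side by side. Next we build an averaging gadget. Finally, we use repeated averaging to write down $h$ in binary.

\paragraph{Descents.}
Every pinned displacement satisfies
\begin{align}
v(x,y+1,z)&\ge v(x,y,z\pm1)&&\text{if $y$ and $y+1$ are closed,}\label{eq:d1}\\
v(x,y+2,z)&\ge v(x,y,z\pm2)&&\text{if $y+1$ is open and $(x,y+1,z\pm1)$ is present.}\label{eq:d2}
\end{align}
Hence we can \emph{descend} in a column without increasing $v$, as long as we meet no omitted site. Five layers give steps of length $1,2,2$ in $z$, with signs of our choice. So we can travel towards a given slice at unit speed and then stay within distance $2$ of it.

In particular, a full block transforms $\Pi$ into itself, with $u=0$ and $v=f_\Pi$ everywhere in (U). We may therefore pad blocks to a common height.

\paragraph{Discarding Pegs.}
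Let $A$ be a set of pairs $(x,z)$. The \emph{sieve} of $A$ is the block of height $30$ that omits exactly the removable sites with $(x,z)\notin A$.

\begin{lemma}\label{lem:sieve}
For every profile $f$, the sieve of $A$ has a tame displacement with $u=0$, with $v=f$ in layer $0$, and with
\[v(x,30,z)\le\max\big(\{s(x)\}\cup\{f(j)-|x-j|:(j,z')\in A,\ |z-z'|\le30\}\big).\]
\end{lemma}

\begin{proof}
Consider paths that start in layer $0$ and rise by one layer per edge. The weight of a path starting in column $x_0$ is $f(x_0)$ minus its number of loose edges. At each site, let $v$ be the maximum of $s(x)$ and the weights of all paths ending there. With $u=w=0$, this satisfies~\eqref{eq:lin}. A path ending in column $x$ has weight at most $f(x)$, so the displacement is tame.

Now take a path ending at $(x,30,z)$. If it has at least five loose edges, its weight is at most $-5\le s(x)$. Otherwise it stays in one column $j$ from some layer $5i$ to layer $5i+5$. Its sites in layers $5i+1$ and $5i+3$ have $z$-coordinates of equal parity, so one of them is removable. Thus $(j,z')\in A$ for some $z'$ with $|z-z'|\le30$. The weight is at most $f(j)$ at that site, and at most $f(j)-|x-j|$ at the end.
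\end{proof}

Suppose that $f$ passes through the pegs of $\Pi'$, and let $A$ consist of the entire columns of these pegs. After raising the top layer, the sieve leads from $f$ to $f_{\Pi'}$. Descents carry the lower bounds at the pegs through it. We call this \emph{sieving to $\Pi'$}.

\paragraph{Running Blocks in Parallel.}
Here we use the third dimension.

\begin{lemma}\label{lem:merge}
Suppose that $k$ blocks of height $H$ transform $\Pi$ into $\Pi_1,\dots,\Pi_k$, and that $\Pi'=\Pi_1\cup\dots\cup\Pi_k$ is a peg set. Then a block of height $O(kH)$ transforms $\Pi$ into $\Pi'$. For some positive integer $W$ not exceeding its height, the displacement in \textup{(U)} has $u=0$ in all slices within distance $2$ of $W\Z$.
\end{lemma}

\begin{proof}
Let $W=4H+80$. Zone $i\in\Z$ is the range $iW\le z<(i+1)W$, with center $z_i=iW+W/2$. We stack three blocks. The first is the sieve of all pairs $(x,z)$ with $|z-z_i|\le H+4$ for some $i$. The second has height $H$, and in zone $i$ it agrees with the given block number $i$ modulo $k$. The third is full and has height $10kW$.

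For (L), take a peg of $\Pi'$. Descend through the third block to within distance $2$ of the center of a zone whose block produces this peg. Apply (L) of that block. Its hypotheses concern sites within distance $H+2$ of the center, and they follow by descending through the sieve.

For (U), apply Lemma~\ref{lem:sieve} to $f_\Pi$. On top of the sieve we have $v\le f_\Pi$, and $v=s$ at distance more than $H+34$ from the centers. In the second block, measure $y$ from its bottom and consider the \emph{cones} $|z-z_i|\le H+34+y$. They have distance at least $6$ from $W\Z$. Inside each cone we use the tame displacement of the respective block. Outside we set $u=w=0$ and $v=s$. This only raises the top layer of the sieve.

It remains to check edges with exactly one end in a cone. Those within a layer satisfy~\eqref{eq:lin} by (T2). For the others, the end in the cone is the upper one, since cones widen by one per layer. There, (T1) gives $v\ge s(x)$ and
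\[v+u\ge\max\big(-x,\ s(x)-1\big)\ge s(x-1)-1.\]
Symmetrically, $v-u\ge s(x+1)-1$. These are the required inequalities. Finally, we raise the top of the second block to $f_{\Pi'}=\max_if_{\Pi_i}$ and keep this profile through the third block.
\end{proof}

\paragraph{Encoding Averages.}
We say that a peg $(x,g)$ is \emph{derived} from $\Pi$ if it is
\begin{itemize}
\item a \emph{copy}: $(x,g)\in\Pi$; or
\item a \emph{shift}: $(x-1,g+1)\in\Pi$ or $(x+1,g+1)\in\Pi$; or
\item an \emph{average}: $g=(c+c')/2-1$ with $(x-1,c),(x+1,c')\in\Pi$.
\end{itemize}
The pegs of $\Pi$ that are used are its \emph{parents}. Up to scaling, the last rule is the operation that generates the fusible numbers~\cite{ENX}, but we need none of their theory.

\begin{lemma}\label{lem:step}
If every peg of the peg set $\Pi'$ is derived from $\Pi$, then a block of height $O(1)$ transforms $\Pi$ into $\Pi'$.
\end{lemma}

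\begin{proof}
By Lemma~\ref{lem:merge}, we may assume that all pegs of $\Pi'$ are of the same kind and that their columns agree modulo $12$. For averages we may also assume that always $c\ge c'$, as the other case is the mirror image.

We first sieve to the set of parents and call the resulting profile $f$. Parents of different pegs are at least $10$ columns apart, so $f(x-2),\dots,f(x+2)$ depend only on $s$ and the parents of $(x,g)$. We now give a block of height $10$ that satisfies (L) for $\Pi'$ and has a tame displacement leading from $f$ to a profile $F$ through the pegs of $\Pi'$. Sieving to $\Pi'$ then finishes the proof.

For copies and shifts, take a full block and $F=f$. For shifts, (L) uses one loose edge between the closed layers $4$ and $5$.

For an average $(x,g)$, put $\ell=(c-c')/2\in[0,1]$, so that $c=g+1+\ell$ and $c'=g+1-\ell$. Define
\[F(i)=\min\Big(0,\ \min_{(x,g)\in\Pi'}\big(g+|i-x|\big)\Big).\]
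This is a profile, since $g\ge s(x)$. We have $f(x+1)=c'\le g+1$ and $f(x-2)=\max(s(x-2),c-1)\le g+2$. Hence $f\le F$ outside the columns $x-1$ and $x$. Also, $F(x-2)=\min(0,g+2)\ge c$.

Let $y_0=0$ if the columns $x$ are even, and $y_0=5$ otherwise. We use $v=f$ up to layer $y_0+1$ and $v=F$ above it, with $u=w=0$, and make these changes for each peg.
\begin{itemize}
\item In layer $y_0+1$, omit the columns $x-2$ and $x$, and set $u=-\ell$ in column $x-1$.
\item In layer $y_0+2$, set $v=c$ in column $x-1$ and $v=c'$ in column $x+1$.
\item In layer $y_0+3$, omit the columns $x\pm1$, and set $u=\ell$ in column $x$.
\end{itemize}
The omitted sites are removable by the choice of $y_0$. Table~\ref{tab} shows an example.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
$\begin{array}{c|ccccccc}
&x-3&x-2&x-1&x&x+1&x+2&x+3\\\hline
y_0+4&0&0&-\frac12&-\frac32&-\frac12&0&0\\
y_0+3&0&0&\cdot&-\frac32\ [\frac12]&\cdot&0&0\\
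y_0+2&0&0&0&-\frac32&-1&0&0\\
y_0+1&-2&\cdot&0\ [-\frac12]&\cdot&-1&-2&-3\\
y_0&-2&-1&0&-1&-1&-2&-3
\end{array}$
\caption{The values of $v$ when averaging $c=0$ and $c'=-1$. Dots are omitted sites. Non-zero values of $u$ are in brackets.}\label{tab}
\end{table}

The sites in column $x-1$ of layer $y_0+1$ have $(v,\,v+u,\,v-u)=(c,\,g+1,\,c+\ell)$. Their loose edges satisfy~\eqref{eq:lin} because $f(x-2)\le g+2$, $f(x)\le c+1$, $F(x)=g$ and $F(x-2)\ge c$. The sites in column $x$ of layer $y_0+3$ have $(v,\,v+u,\,v-u)=(g,\,c-1,\,c'-1)$. Their downward edges hold with equality, and their upward edges hold because $F\ge g$ in columns $x-1,x,x+1$. Both kinds of sites satisfy (T2). They satisfy (T1) since $g\ge-x$ and $c'\ge x+1-M$.

Two more kinds of edges need attention. From column $x+1$ of layer $y_0+1$ up to column $x$, we need $g\ge c'-1$. From column $x-1$ of layer $y_0+2$ up to column $x-2$, we need $F(x-2)\ge c-1$. Both hold. All other edges satisfy~\eqref{eq:lin} because $f$ and $F$ are $1$-Lipschitz and $f\le F$ outside columns $x-1$ and $x$.

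For (L), take any pinned displacement with the given lower bounds at the parents. Descents show that in layer $y_0+2$ we have $v\ge c$ in column $x-1$ and $v\ge c'$ in column $x+1$. So a site $(x,y_0+3,z)$ has $v+u\ge c-1$ and $v-u\ge c'-1$, and therefore $v\ge g$. One of $v+w$ and $v-w$ is then at least $g$, so one of the sites $(x,y_0+4,z\pm1)$ has $v\ge g$. By~\eqref{eq:d1}, $v(x,y_0+5,z)\ge g$.
\end{proof}

\paragraph{Completing the Profile.}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Let $a=2^{1-m}$. We define $h$ by $h(M-j)=h(j)$ and
\begin{gather*}
h(0)=0,\qquad h(1)=-1,\qquad h(2)=-2+a/8,\qquad h(3)=-3+a/2,\\
h(j)=-4+a+a\,2^{-m}(j-M/2)^2\qquad(4\le j\le M/2).
\end{gather*}
The first three slopes are $-1$, $-1+a/8$ and $-1+3a/8$. The fourth lies in $[-1+a/2,-1+a]$, and the slopes of the parabola increase strictly within $[-a,a]$. So $h$ is a strictly convex profile. We describe how to produce pegs in columns $j\le M/2$. The other half is symmetric.

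A \emph{cascade} for column $j$ is given by a length $k\le m+3$, a level $b$, and numbers $a_0,\dots,a_{k-1}\in[0,2^{1-k}]$. We use either $b=0$, all $a_i=0$ and $j\ge2$, or else $b=-2$ and $j\ge4$. Set $e_k=2$ and $e_i=(a_i+e_{i+1})/2$, and let
\[\Pi^{(i)}=\{(j-1+l,\ b+a_l):0\le l<i\}\cup\{(j+i,\ b-2+e_i)\}.\]
Since $a_l\le2^{1-k}\le e_i\le2$, these are peg sets. The last peg of $\Pi^{(i)}$ is the average of the last two pegs of $\Pi^{(i+1)}$, and the others are copies. By Lemma~\ref{lem:step}, a block of height $O(m)$ transforms $\Pi^{(k)}$ into the single peg
\[\Big(j,\ \ b-2+2^{1-k}+\sum_{i<k}2^{-i-1}a_i\Big).\]
Cascades with the same $k$ and $b$ whose columns $j$ agree modulo $2m$ stay at least two columns apart. The unions of their sets $\Pi^{(i)}$ are thus peg sets, and they can run simultaneously.

With $b=0$ we have $\Pi^{(k)}\subset\Pi_0$, and the lengths $k=m,m+1,m+3$ give the values $-2+a$, $-2+a/2$ and $-2+a/8$. Two shifts give the value $-2$. We combine the $O(m)$ choices of value, half and residue by Lemma~\ref{lem:merge}. It follows that $\Pi_0$ can be transformed, with height $O(m^2)$, into every peg set that uses only these four values and columns $2,\dots,M-2$.

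In particular, we can produce the initial pegs for a residue class of cascades with $b=-2$, $k=m$ and $a_i\in\{0,a\}$. Choosing the $a_i$ according to the binary digits of $2^{-m}(j-M/2)^2$ gives the pegs $(j,h(j))$ for $j\ge4$. The peg $(2,h(2))$ was produced above, and $(1,h(1))$ and $(3,h(3))$ are shifts of $(2,0)$ and $(2,-2+a/2)$. Altogether, $O(m)$ blocks of height $O(m^2)$ produce all pegs of $h$. A last application of Lemma~\ref{lem:merge} gives the block and the number $W$.
\end{proof}

\section{Jammed Frames}\label{sec:frames}

In this section we prove Theorem~\ref{thm:jam}. We assemble four slabs into a frame, determine its linear motions, and then pass to actual packings.

Let $L_1,L_2,L_3$ be the first three side lengths of the given box, and let $K$ be a large prime. Choose even integers $N$ and $N'$ that are not divisible by $K$ and lie within distance $4$ of $KL_1/L_3$ and $KL_2/L_3$. Let $m=\lceil2\log_2\max(N,N')\rceil$. Fix a multiple $D=O(m^3)$ of $10$ that is at least $40$ times the height bound of Lemma~\ref{lem:convex}. Let $Y$ be the set of open integers in $[1,D-4]$. The only other open integer in $[0,D]$ is $D-2$.

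From now on all sites have $0\le z\le K$. A \emph{zigzag} is a maximal path in a layer along which $x$ increases, and which goes straight except for bouncing at $z=0$ and $z=K$. The zigzags partition the edges of the layer. Zigzags in a column are defined in the same way, with $y$ increasing.

\subsection{Beds}

Let $M$ be $N-2D$ or $N'-2D$. Take $h$, $H$, $W$ and the block from Lemma~\ref{lem:convex}, pad the block to height $D$, and restrict it to $0\le z\le K$. Let $G\in[10H,11H]$ be a multiple of $W$. In every layer $y\in Y$ and for $1\le i<\lfloor K/G\rfloor$, omit in addition all removable sites with $iG-2\le z\le iG+1$. We call these new vacancies \emph{gutters} and the result a \emph{bed}. The gutters allow the lower closed layers to wrinkle, so that they will fit into a box that is too short for a flat layer.

\begin{lemma}\label{lem:bed}
For large $K$, the following hold.
\begin{itemize}
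\item[(a)] Every pinned displacement of the bed with $v\ge0$ in layer $0$ has $v\ge h$ in layer $D$.
\item[(b)] There is a pinned displacement with $w=0$, with $u=0$ in all layers outside $Y$, with $v\ge0$ in layer $0$, and with $v=h$ in layers $D-1$ and $D$. It satisfies \textup{(T1)} in columns $1$ and $M-1$. In each closed layer $y<D-1$, every zigzag has at least $3D$ edges with $|\Delta v|\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The gutter positions $iG$ cut $[0,K]$ into intervals of length between $G$ and $2G$. From a site of layer $D$, descend towards the midpoint of its interval. Layer $D-2$ has no vacancies, so the first two steps are possible, and they take us clear of the gutter. We reach layer $H$ within distance $2$ of a middle slice. There (L) applies, as no gutter is within distance $H$.

(b) Start with the displacement from (U), continued by $u=0$ and $v=h$ above layer $H$. In a layer $y\in Y$, a gutter removes two slices $z^*\pm1$. The slice $z^*$ is present and has $u=0$. For $2\le x\le M-2$, call the sites $(x,y\pm1,z^*)$ \emph{special}. Their only neighbors in layer $y$ are $p_\pm=(x\pm1,y,z^*)$.

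In layer $y+1$, lower each special site to $\max(v(p_-),v(p_+))-1$. If $y\equiv1\pmod5$, also raise each special site of layer $y-1$ to $\min(v(p_-),v(p_+))+1$. This preserves~\eqref{eq:lin}, and it treats every closed layer below $D-1$ exactly once.

Consider a lowered site, and say that the maximum is attained at $p_+$. Its two neighbors $(x+1,y+1,z^*\pm1)$ are unchanged and have $v\ge v(p_+)$. So both zigzags through the lowered site have an edge with $|\Delta v|\ge1$ there. The same holds for raised sites. Every zigzag meets a modified site at least once in any $5G$ consecutive columns. This gives $\Omega(K/\log^3K)$ such edges, which exceeds $3D$.
\end{proof}

\subsection{The Frame}

The \emph{frame} is a set of sites in $[0,N]\times[0,N']\times[0,K]$, symmetric under $x\mapsto N-x$ and $y\mapsto N'-y$. It is defined as follows.
\begin{itemize}
\item The cavity $D<x<N-D$, $D<y<N'-D$ contains no sites.
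\item The part $D<x<N-D$, $y\le D$ is the bed for $M=N-2D$, translated by $D$.
\item The part $x\le D$, $D<y<N'-D$ is the bed for $M=N'-2D$, placed likewise with the roles of $x,u$ and $y,v$ exchanged.
\item The corner $x,y\le D$ contains all sites except $(D-2,i,z)$ and $(i,D-2,z)$ with $i\in Y$.
\end{itemize}
The frame has $O(K^2\log^3K)$ sites.

For closed $i\in[0,D]$, the layers $i$ and $N'-i$ and the columns $i$ and $N-i$ reach from wall to wall without vacancies. We call them \emph{plates}. The four plates with $i=D$ border the cavity, and we call them \emph{roofs}. We state definitions and arguments for the roof $y=D$ and the plates below it. They apply to the other three sides in the same way.

The intended shape of the roof is
\[\hat h(x)=\begin{cases}h(x-D)&\text{if }D\le x\le N-D,\\-1&\text{if }x\in Y\text{ or }N-x\in Y,\\0&\text{otherwise.}\end{cases}\]
A site of the roof is \emph{loaded} if $\hat h(x)<0$. The second difference of $\hat h$ is positive at loaded sites, and it is zero at $x=D-2$ and $x=N-D+2$. The \emph{excess} of a displacement at a site of the roof is $\xi=v-\hat h(x)$.

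The \emph{wall conditions} are $u\ge0$ for $x=0$ and $u\le0$ for $x=N$, and likewise for $v$ and $w$. Under~\eqref{eq:lin} and the wall conditions, $u\pm w$ does not decrease along a zigzag, where the sign is that of the current $z$-direction. This includes the bounces.

\begin{lemma}\label{lem:linear}
Let $\varphi$ be a displacement of the frame that satisfies~\eqref{eq:lin} and the wall conditions. Let $E$ be the largest excess at a loaded site of any roof.
\begin{itemize}
\item[(a)] On every plate, both components of $\varphi$ parallel to the plate vanish.
\item[(b)] We have $\xi\ge0$ at loaded sites, $|\xi|\le E$ for $x\in\{D-2,N-D+2\}$, and $\xi=0$ at all other sites of the roof.
\item[(c)] We have $\|\varphi\|_\infty\le C(1+E)$, where $C$ depends only on the frame.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Summing over the edges of a plate gives
\begin{equation}\label{eq:sum}
\sum\Delta p\cdot\Delta\varphi=\sum_p\varphi(p)\cdot\nu(p),
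\end{equation}
where $\nu(p)$ is the sum of $p-p'$ over the neighbors $p'$ of $p$ in the plate. In the interior, $\nu(p)=0$. On the boundary, it is a positive combination of the outer normals of the sides containing $p$. So all terms on the left are non-negative and all terms on the right are non-positive. Thus every edge holds with equality, and so does every wall condition along the boundary.

As $N$ is even and $K$ is odd, some corner of the plate is a site, and $u=w=0$ there. Follow the diagonal billiard path from this corner. The component of $\varphi$ along the path stays zero on each segment, and at each bounce both $u$ and $w$ vanish. Since $\gcd(N,K)=1$, the path traverses all $NK$ edges of the plate. Each interior site is passed in two directions, so $u=w=0$ everywhere.

(b) By (a), $\varphi$ vanishes where two plates cross. This gives $\xi=0$ for closed $x\le D$. Over the bed, $\xi\ge0$ by Lemma~\ref{lem:bed}(a). For $x\in Y$, the loose edge from $(x-1,D-1,z)$ gives $v(x,D,z)\ge-1$.

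It remains to treat column $D-2$. The sites $(D,D-4,z)$ are loaded sites of the roof $x=D$, so they have $u\le E-1$. Columns $D-1$ and $D$ are plates, so the sites $(D-1,D-4,z)$ also have $u\le E-1$, and $v=0$. The loose edges from these sites to the plate $y=D-3$ give $v(D-2,D-3,z)\ge-E$. Symmetrically, $v(D-2,N'-D+3,z)\le E$. Column $D-2$ has no vacancies between these two layers. Moreover, $w=0$ in both of them and in the roof. Following a zigzag in the column gives $|v(D-2,D,z)|\le E$.

(c) Consider a site in an open layer $y<D$. Its neighbors in the plate below bound $v\pm u$ and $v\pm w$ from below. Its neighbors in the plate above bound these four quantities from above. At a wall, the wall condition replaces the missing neighbor. For example, $v+w\ge v-w$ for $z=0$.

Conversely, every site of such a plate has a neighbor in each adjacent open layer $y<D$. In the bed, this is because the vacancies of a layer have only one parity of $z$. In the corners, it is because no two adjacent columns of a layer have vacancies. Starting from $v\ge0$ in layer $0$ and going up, we obtain lower bounds in all layers. Starting from $v\le E$ in the roof and going down, we obtain upper bounds.
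\end{proof}

\subsection{Trapping the Frame}

Let $Q=\sum_{x=0}^{N-1}(\hat h(x+1)-\hat h(x))^2$, and let $Q'$ be the same sum for the roof $x=D$. Then $1\le Q,Q'\le4|Y|+8\le3D$. Let $\kappa\in(0,2]$ be the smallest second difference at a loaded site of any roof, and let $J$ be the total number of edges of the four roofs. Set
\[\rho=\frac{\kappa}{4J},\qquad\delta=\frac{\kappa\rho}{8K},\qquad q=Q-\delta,\qquad q'=Q'-\delta .\]
Let $U$ be the compact set of displacements of the frame with $\|\varphi\|_\infty\le C(1+\rho)+1$ and with $|\xi|\le\rho$ on all roofs.

Let $B_t$ be the box (up to translation) in which the centers of balls of diameter $\sqrt2$ range over
\[\Big[0,\ \alpha N-\frac{t^2q}{2\alpha}\Big]\times\Big[0,\ \alpha N'-\frac{t^2q'}{2\alpha}\Big]\times[0,\gamma K].\]
We call $\varphi\in U$ \emph{$t$-feasible} if the centers~\eqref{eq:center} form a packing in $B_t$. For small $t$, only neighbors can collide and only boundary sites can reach a wall. So $t$-feasibility means that~\eqref{eq:exact} and the wall conditions hold, with the latter strengthened to
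\begin{equation}\label{eq:walls}
u\le-tq/2\quad\text{for }x=N,\qquad\qquad v\le-tq'/2\quad\text{for }y=N'.
\end{equation}
The frame stays fixed while $t\to0$.

\begin{lemma}\label{lem:barrier}
For small $t>0$, no point on the boundary of $U$ is $t$-feasible.
\end{lemma}

\begin{proof}
Otherwise, such points converge along a sequence $t\to0$ to some $\varphi\in\partial U$. This limit satisfies~\eqref{eq:lin} and the wall conditions, so Lemma~\ref{lem:linear} applies to it.

The roof has exactly $K$ edges between any two consecutive columns. For a $t$-feasible displacement, the sum~\eqref{eq:sum} over the roof is therefore at most $-tqK/2$ by~\eqref{eq:walls}. Summing~\eqref{eq:exact} over the roof gives $\sum|\Delta\varphi|_t^2\ge qK$. In the limit, $u=w=0$ on the roof, and so
\[K(Q-\delta)\le\sum(\Delta\hat h+\Delta\xi)^2=KQ-2\sum_p\lambda(p)\xi(p)+\sum(\Delta\xi)^2 .\]
Here $\lambda(p)$ is the second difference of $\hat h$ at $p$, doubled if $0<z<K$, and sites with $x\in\{0,N\}$ contribute nothing since $\xi=0$ there. By Lemma~\ref{lem:linear}(b), we have $\lambda\xi\ge\kappa\xi\ge0$ at loaded sites, $\lambda\xi=0$ at all other sites, and $|\Delta\xi|\le2E$. Adding the inequalities of the four roofs and using $E\le\rho$, we get
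\[4K\delta\ge2\kappa E-4JE^2\ge\kappa E .\]
Hence $E\le\rho/2$. By Lemma~\ref{lem:linear}(b) and (c), $\varphi$ lies in the interior of $U$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:exist}
For small $t>0$, some point of $U$ is $t$-feasible.
\end{lemma}

\begin{proof}
We find a solution of the linear model, open all of its edges outside the plates, and correct the plates at second order.

\emph{The linear solution.} Define $\varphi_0$ on the beds by Lemma~\ref{lem:bed}(b). In the corner $x,y\le D$, let it be zero except that, for $i\in Y$,
\[v=-1\text{ at }(i,D-1,z)\text{ and }(i,D,z),\qquad u=-1\text{ at }(D-1,i,z)\text{ and }(D,i,z).\]
Extend it by reflection. Within the corner, no loose edge has two displaced ends, and the displaced sites move in pairs towards omitted sites. So~\eqref{eq:lin} holds there.

Next consider the edges between columns $D$ and $D+1$ in layers $y\le D$. The corner end has $v=w=0$, with $u=-1$ for $y\in Y$ and $u=0$ otherwise. The bed end has $w=0$, $v+u\ge-1$ and $v-u\le1$, with $u\ge-1$ for $y\in Y$ and $u=0$ otherwise. This gives~\eqref{eq:lin}. The edges from $(D+1,D,z)$ to $(D,D+1,z)$ have $\Delta p\cdot\Delta\varphi_0=2$. Thus $\varphi_0$ satisfies~\eqref{eq:lin} and the wall conditions, with $\xi=0$. By Lemma~\ref{lem:linear}(c), it lies in the interior of $U$.

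\emph{Opening edges.} Every layer that is not a plate misses some column $0<x_0<N$ entirely. In such a layer, set $u_1=x$ for $x<x_0$ and $u_1=x-N$ for $x>x_0$. In the other layers, set $u_1=0$. Define $v_1$ on the columns in the same way, and let
\[\psi=(1-\tau)\varphi_0+\tau^2(u_1,v_1,0).\]
For small $\tau>0$, this point is interior to $U$ and satisfies the wall conditions. It satisfies~\eqref{eq:lin} strictly on loose edges, because of the factor $1-\tau$. It does so on all other edges outside the plates, because of $u_1$ and $v_1$.

On a layer that is a plate, $\psi$ has $u=w=0$. Along every zigzag of this plate, $\varphi_0$ has $\sum(\Delta v)^2\ge Q$. Indeed, $v=\hat h$ in layers $D-1$ and $D$, and Lemma~\ref{lem:bed}(b) covers the lower plates. We fix $\tau$ so small that $\psi$ has $\sum(\Delta v)^2>q$ along all these zigzags, and likewise for the plates that are columns.

\emph{Correcting the plates.} By the last inequality, we can assign numbers to the sites of each zigzag, starting with $0$ at $x=0$ and ending with $-q/2$ at $x=N$, such that every increment exceeds $-\frac12(\Delta v)^2$. For $x\le D$ and for $x\ge N-D$, the values $v$ of $\psi$ do not depend on $z$. So we can use the same numbers on all zigzags in these two ranges, and put the remaining surplus of each zigzag on an edge in the bed.

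At each site of the plate, let $u_2\pm w_2$ be the number of the zigzag with direction $(1,0,\pm1)$. For $z\in\{0,K\}$ there is only one zigzag, and we use its number for both signs. Then $w_2=0$ for $z\in\{0,K\}$ and in the corners of the frame. Define $v_2$ and $w_2$ on the plates that are columns in the same way. This is consistent, since plates cross only in the corners. Wherever a component is still undefined, set $u_2=-qx/(2N)$, $v_2=-q'y/(2N')$ or $w_2=0$.

Now $\varphi=\psi+t(u_2,v_2,w_2)$ satisfies the wall conditions and~\eqref{eq:walls}. On an edge of a layer that is a plate, the left side of~\eqref{eq:exact} equals
\[t\big(\Delta(u_2\pm w_2)+\tfrac12(\Delta v)^2\big)+O(t^2),\]
which is positive for small $t$. The same holds for the other plates. On all remaining edges, it is positive already at $t=0$.
\end{proof}

\subsection{From Trapped to Jammed}

\begin{proof}[Proof of Theorem~\ref{thm:jam}]
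First let $d=3$. Fix $t\le1/K$ so small that Lemmas~\ref{lem:barrier} and~\ref{lem:exist} apply and that neighboring centers have distance at most $2$ throughout $U$. Consider all packings in $B_t$ with some radius $r\ge1/\sqrt2$ whose centers are given by a point of $U$. They form a non-empty compact set. Each such point is $t$-feasible, and thus interior to $U$.

Choose a packing with the largest radius and, among those, with the fewest touching pairs. Some pair touches, since otherwise we could move the balls off the walls and enlarge them. Let $\Gamma$ be a connected component of the contact graph with at least two balls. A flex of $\Gamma$ extends by zero to the whole packing. By Observation~\ref{obs:flex} and minimality, every flex of $\Gamma$ is therefore a translation.

We claim that $\Gamma$ touches all six walls. Suppose, say, that it misses the upper wall in direction $y$. Give each ball an upward velocity equal to the height of its center above the lowest center. This is a flex, hence a translation, so all centers of $\Gamma$ have the same height. But then moving a single ball upwards is also a flex, a contradiction. So no non-zero translation is a flex, and $\Gamma$ is jammed in $B_t$. It has $O(K^2\log^3K)$ balls of radius $r\in[1/\sqrt2,1]$.

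For $d>3$, add sides of length $2rk_i$ for $i=4,\dots,d$, where $k_i=\lceil KL_i/(2rL_3)\rceil$. Stack copies of $\Gamma$ in a $k_4\times\dots\times k_d$ grid of spacing $2r$. In each new direction, every ball lies in a straight row of touching balls from wall to wall, so every flex vanishes in that direction. It then restricts to a flex of each copy of $\Gamma$, and is zero.

Finally, scale by $L_3/K$. As $K\to\infty$, the boxes converge to $B$, the radius is $\Theta(1/K)$, and the number of balls is $O(K^{d-1}\log^3K)$.
\end{proof}

\section{Conclusion}

Collective jamming of congruent balls between flat walls forces no positive density in any dimension $d\ge3$. In a generic box, the hard sphere configuration space is disconnected for infinitely many $n$ at radii as small as $n^{-1/(d-1)+o(1)}$.

Several questions remain open. Our strain $t$ is chosen after the size of the frame, so we cannot prescribe the box exactly. We expect Theorem~\ref{thm:conn} to hold for every box, including the cube, but we have not excluded exceptional regions. We use the third dimension to run blocks in parallel, so the planar case needs another idea. The walls keep our slabs from bending, so the proof does not give periodic or strictly jammed packings. Lastly, there is still a gap between our radii and the range $r\le c/n$ in which connectivity is known.

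\begin{thebibliography}{10}
\bibitem{BBK} Y.~Baryshnikov, P.~Bubenik, and M.~Kahle. Min-type Morse theory for configuration spaces of hard spheres. \emph{Int. Math. Res. Not.}, 2014(9):2577--2592.
\bibitem{Bor} K.~B\"or\"oczky. \"Uber stabile Kreis- und Kugelsysteme. \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 7:79--82, 1964.
\bibitem{Con} R.~Connelly. Rigidity of packings. \emph{European J. Combin.}, 29:1862--1871, 2008.
\bibitem{CSS} R.~Connelly, J.~D.~Shen, and A.~D.~Smith. Ball packings with periodic constraints. arXiv:1301.0664.
\bibitem{DC} R.~C.~Dennis and E.~I.~Corwin. Dionysian hard sphere packings are mechanically stable at vanishingly low densities. arXiv:2006.11415.
\bibitem{DLM} P.~Diaconis, G.~Lebeau, and L.~Michel. Geometric analysis for the Metropolis algorithm on Lipschitz domains. \emph{Invent. Math.}, 185:239--281, 2011.
\bibitem{ENX} J.~Erickson, G.~Nivasch, and J.~Xu. Fusible numbers and Peano arithmetic. In \emph{Proc. LICS}, 2021.
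\bibitem{HNLMK} P.~H\"ollmer, N.~Noirault, B.~Li, A.~C.~Maggs, and W.~Krauth. Sparse hard-disk packings and local Markov chains. arXiv:2109.13343.
\bibitem{Kah} M.~Kahle. Sparse locally-jammed disk packings. \emph{Ann. Comb.}, 16:773--780, 2012. arXiv:0908.1830.
\bibitem{TS} S.~Torquato and F.~H.~Stillinger. Toward the jamming threshold of sphere packings: tunneled crystals. arXiv:0707.4263.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:conn}}\label{app}

Take a jammed packing $P\in\Conf(n,r,B)$ from Theorem~\ref{thm:jam}, far along the sequence. It contains a chain of touching balls between opposite walls, so $n=\Omega(1/r)$. Hence $n$ is large and
\[r^{d-1}=O(\log^3n/n),\qquad\text{so that}\qquad r^{d-1}\le\log^4n/n .\]

Since $P$ is isolated, a small sphere $S\subset\R^{dn}$ around $P$ misses $\Conf(n,r,B)$. By compactness, $S$ also misses $\Conf(n,r',B')$ for all $(r',B')$ close to $(r,B)$. Fix such a radius $r'<r$. For all $B'$ close enough to $B$, we still have $P\in\Conf(n,r',B')$.

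Every packing enclosed by $S$, or by one of its images under relabeling, has a ball within distance $r$ of each wall. As the density is small, $B'$ also has a packing that uses only one half of the box. So $\Conf(n,r',B')$ is disconnected, with or without labels.

For each $k$, consider the boxes whose configuration space is disconnected for some $n\ge k$ and some radius at most $(\log^4n/n)^{1/(d-1)}$. We have shown that they contain a dense open set. Intersecting over all $k$ leaves out only a meager set. \qed

\end{document}
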